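\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}

\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\DD{\mathbb{D}}
\def\one{\mathbf{1}}
\def\ii{\mathrm{i}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\centerline{\Large\bf A quenched invariance principle for charged polymers}
\centerline{\Large\bf built on an arbitrary random walk}

\bigskip

{\leftskip=2truecm \rightskip=2truecm \small
\noindent{\slshape\bfseries Summary.}
We study the energy $K_n=\sum_{1\le i<j\le n}q_iq_j\one_{\{S_i=S_j\}}$ of a random walk $S$ in $\ZZ^d$ that carries i.i.d.\ centered charges $q$. For every non-degenerate walk and almost every realization of the charges, the centered energy behaves in law like a Brownian motion run with an independent self-intersection clock. The only moment assumption is that the charges have finite variance, and this is necessary. We also determine exactly when the centering can be omitted. In dimension two, this turns the finite-dimensional theorem of Guillotin-Plantard and dos Santos into a functional one and removes its extra moment condition. In dimension one, it shows that the quenched limit exists and equals the annealed one, which corrects a statement of the same authors.
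\par}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Consider a random walk $S=(S_n)_{n\ge0}$ in $\ZZ^d$, $d\ge 1$, with $S_0=0$ and i.i.d.\ increments. Independently of $S$, attach to its $i$-th position a \emph{charge} $q_i$, where $q=(q_i)_{i\ge1}$ is an i.i.d.\ real sequence. The energy of the first $n$ monomers is
\begin{equation}
K_n:=\sum_{1\le i<j\le n}q_iq_j\one_{\{S_i=S_j\}},\qquad n\ge0.
\end{equation}
This \emph{charged polymer} goes back to Kantor and Kardar \cite{KK} and to Derrida, Griffiths and Higgs \cite{DGH}. The joint law $\PP$ of $(S,q)$ is the \emph{annealed} law, and $\PP(\cdot\,|q)$ is the \emph{quenched} law.

Annealed limit theorems are due to Chen \cite{Ch} and to Chen and Khoshnevisan \cite{CK}, and annealed strong approximations to Hu and Khoshnevisan \cite{HK}. The quenched problem was taken up by Guillotin-Plantard and dos Santos \cite{GS}, for centered walks with finite non-singular covariance. For $d=2$, they proved that the finite-dimensional distributions of $K_{\fl{nt}}/\sqrt{n\log n}$ converge to those of a Brownian motion if $\EE|q_1|^\gamma<\infty$ for some $\gamma>2$, and they left tightness open. For $d\ge3$, they proved a functional central limit theorem for $K_n-\EE[K_n|q]$. For the simple random walk in $d=1$, they stated that there is no quenched limit law. We know of no later improvement of these results. The more recent papers \cite{CHPP,BHP,Po} deal with the associated Gibbs measures.

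We prove a single quenched invariance principle for all dimensions. It requires no moment, symmetry or domain-of-attraction hypothesis on the walk, and only a finite variance for the charges (Theorem~\ref{T:main}). We complement it with a necessary and sufficient condition for the quenched mean to be asymptotically irrelevant (Theorem~\ref{T:center}). In dimension one we deduce quenched convergence to a time-changed Brownian motion, for walks attracted to a stable law of index in $(1,2]$. This contradicts Theorem~2.1 of \cite{GS}, and we locate the error in Section~\ref{S:one}. For every transient walk, and every walk not confined to a line, the limit is Brownian motion. In particular, the planar tightness question has a positive answer, already under a second moment. The appendix shows that this moment is necessary.

As in \cite{HK} and in the appendix of \cite{GS}, we start from the fact that the energy is a martingale given the \emph{walk}. Our main step is to show that the martingale identities survive, asymptotically, when one conditions on the \emph{charges}. For this we use two independent walks in the same disorder, a device familiar from Bolthausen and Sznitman \cite{BS} and also used in \cite{GP,GS}.

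\section{Case of a general random walk}

\subsection{Assumptions and results}

Write
\[
p_k:=\PP(S_k=0),\qquad G_n:=\sum_{k=0}^np_k,\qquad \Gamma_n:=\sum_{k=0}^np_k^2 .
\]
Our assumptions are the following.

\smallskip
\noindent\textbf{(A1)} $0<p_k<1$ for some $k\ge1$.

\noindent\textbf{(A2)} $\EE[q_1]=0$ and $\EE[q_1^2]=1$.
\smallskip

\noindent Assumption (A1) only excludes walks that never move or never meet themselves, for which $K$ is a function of $q$. Put $a_{ij}:=\one_{\{S_i=S_j\}}-p_{j-i}$ for $1\le i<j$, and $a_{ij}:=0$ for $i\ge j$. Define
\begin{gather*}
m_n:=\EE[K_n|q]=\sum_{i<j\le n}p_{j-i}q_iq_j,\qquad \bar K_n:=K_n-m_n=\sum_{i<j\le n}a_{ij}q_iq_j,\\
T_n:=\sum_{i<j\le n}a_{ij}^2,\qquad s_n^2:=\EE[T_n]=\sum_{k=1}^{n-1}(n-k)p_k(1-p_k).
\end{gather*}
Let $W$ be a standard Brownian motion independent of $S$, and set $\widehat K_n:=W(T_n)$.

For a real sequence $x=(x_k)_{k\ge0}$, let $x^{[n]}$ be the function on $[0,\infty)$ that equals $x_k/s_n$ at $k/n$ and is linear in between. Let $d_u$ be the bounded Lipschitz distance between probability measures on $C[0,u]$, equipped with the uniform norm. It metrizes weak convergence.

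\begin{theorem}\label{T:main}
Assume (A1) and (A2). For $\PP$-a.e.\ $q$ and every $u\ge1$,
\begin{equation}\label{e:main}
\lim_{n\to\infty}d_u\Big(\PP\big(\bar K^{[n]}\in\cdot\,\big|\,q\big),\ \PP\big(\widehat K^{[n]}\in\cdot\,\big)\Big)=0 .
\end{equation}
\end{theorem}

\begin{theorem}\label{T:center}
Assume (A1) and (A2). If
\begin{equation}\label{e:crit}
\lim_{n\to\infty}\frac{\Gamma_n\log\log n}{G_n}=0,
\end{equation}
then $\max_{k\le n}|m_k|/s_n\to0$ a.s. Otherwise $\limsup_n|m_n|/s_n>0$ a.s.
\end{theorem}

\noindent\textbf{Remark:} The variables $\widehat K_n/s_n$ have variance one, so their laws are tight. Hence \eqref{e:main} holds with $K$ in place of $\bar K$ if and only if \eqref{e:crit} holds.

\smallskip
\noindent\textbf{Remark:} The process $\widehat K$ has the law that $\bar K$ would have if the products $q_iq_j$ were replaced by independent standard Gaussian variables. Chen \cite{Ch} proposed such a replacement as a guide to the annealed behavior of $K$. Theorem~\ref{T:main} shows that, after centering, it is also valid for frozen charges.

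\begin{theorem}\label{T:nec}
Assume (A1), and let the law of $q_1$ be arbitrary. Suppose that for $\PP$-a.e.\ $q$ there are numbers $x_n(q)$ such that $(K_n-x_n(q))/s_n$ is tight under $\PP(\cdot\,|q)$. Then $\EE[q_1^2]<\infty$.
\end{theorem}

Let $\DD$ be the set of all sufficiently large powers of $2$. Theorem~\ref{T:main} is a consequence of the next two propositions, in which (A1)--(A2) are assumed.

\begin{prop}\label{P:tight}
The laws of $\widehat K^{[n]}$, $n\in\DD$, are tight in $C[0,1]$. For $\PP$-a.e.\ $q$, so are the laws of $\bar K^{[n]}$, $n\in\DD$, under $\PP(\cdot\,|q)$.
\end{prop}

\begin{prop}\label{P:fdd}
Let $0=t_0<\dots<t_m\le1$, $\theta_1,\dots,\theta_m\in\RR$ and $k_l:=\fl{nt_l}$. Almost surely, as $n\to\infty$ in $\DD$,
\[
\EE\Big[\prod_{l=1}^me^{\ii\theta_l(\bar K_{k_l}-\bar K_{k_{l-1}})/s_n}\,\Big|\,q\Big]
-\EE\Big[\prod_{l=1}^me^{-\theta_l^2(T_{k_l}-T_{k_{l-1}})/(2s_n^2)}\Big]\longrightarrow0 .
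\]
\end{prop}

Indeed, fix $q$ for which both conclusions hold, the second for all rational $t_l,\theta_l$. Every subsequence of $\DD$ has a further subsequence along which both laws in \eqref{e:main} converge in $C[0,1]$, and the two limits have the same finite-dimensional distributions. This gives \eqref{e:main} along $\DD$ for $u=1$. For general $n$ and $u$, take $N\in\DD$ with $un\le N<2un$. Then $x^{[n]}(t)=(s_N/s_n)\,x^{[N]}(nt/N)$, and $s_N/s_n$ is bounded by Lemma~\ref{L:rw}(i) below. So \eqref{e:main} follows.

We collect estimates on the walk in Section~\ref{S:rw} and prove the two propositions in Section~\ref{S:proof}. Theorems~\ref{T:center} and \ref{T:nec} are proved in Section~\ref{S:center} and Appendix~\ref{S:app}. Throughout, $n$ is large, and unspecified indices run over $\{1,\dots,n\}$. The letters $c,C$ denote positive constants that do not depend on $n$. A prime indicates that $S$ is replaced by an independent copy $S'$, with the same charges.

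\subsection{Estimates for random walks}\label{S:rw}

We use the following concentration bounds (see \cite{Es}). If $S_1$ is not constant, then $\sup_x\PP(S_n=x)\le Cn^{-1/2}$. If $S_1$ is not supported on an affine line, then $\sup_x\PP(S_n=x)\le Cn^{-1}$. Put $R_i:=\sum_{j}(|a_{ij}|+|a_{ji}|)$.

\begin{lem}\label{L:rw}
Assume (A1).
\begin{enumerate}
\item[(i)] $p_n\le Cn^{-1/2}$, $G_{2n+1}\le2G_n$, $s_{2n}^2\ge2s_n^2$ and $c\,nG_n\le s_n^2\le nG_n$. In particular, $G_n\le C\sqrt n$ and $\Gamma_n\le C\log n$.
\item[(ii)] $\|R_i\|_r\le C_rG_n$ for all $r\in\NN$ and $i\le n$.
\item[(iii)] $\EE\sum_{i,j}\big(\sum_k|a_{ik}a'_{jk}|\big)^2\le Cn^{-1/2}s_n^4$. The same holds with $a$ in place of $a'$.
\item[(iv)] $\sum_{i,j,k,l}\big(\EE[a_{ik}a_{jl}]\big)^2\le Cn^{-1/4}s_n^4$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By (A1), $S_1$ is not constant. This gives the first bound, and also $\sup_{k\ge1}p_k<1$. The second bound follows from the strong Markov property at the first visit to $0$ after time $n$. The third and the upper bound on $s_n^2$ are clear from the definition. Finally, $s_n^2\ge cn(G_{\fl{n/2}}-1)\ge cnG_{\fl{n/2}}\ge cnG_n$.

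(ii) By the Markov property, the number of visits to $0$ during $\{0,\dots,n\}$ has $r$-th moment at most $r!\,G_n^r$. Apply this to the walks seen forwards and backwards from time $i$. It shows that $\ell_i:=\sum_j\one_{\{S_i=S_j\}}$ satisfies $\|\ell_i\|_r\le C_rG_n$. Now use $R_i\le\ell_i+\EE[\ell_i]$.

(iii) Let $\|A\|_{(4)}:=(\operatorname{tr}[(AA^T)^2])^{1/4}$ be the Schatten $4$-norm. On matrices with non-negative entries it is increasing in each entry. Let $A:=(\one_{\{S_i=S_j\}})_{i,j}$ and $D:=(|a_{ij}|)_{i,j}$. The non-zero eigenvalues of $A$ are the numbers of visits to the visited sites, so $\|A\|_{(4)}^4=\sum_i\ell_i^3$. Since $D\le A+\EE[A]$ entrywise, Jensen's inequality gives
\[
\EE\|D\|_{(4)}^4\le CnG_n^3\le Cn^{-1/2}s_n^4 .
\]
The sum in (iii) equals $\operatorname{tr}(D^TDD'^TD')$, which is at most $\|D\|_{(4)}^2\|D'\|_{(4)}^2$. The Cauchy--Schwarz inequality concludes in both cases.

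(iv) By (ii), $\sum_{k,l}|\EE[a_{ik}a_{jl}]|\le\EE[R_iR_j]\le CG_n^2$. If $k-i>\sqrt n$, then $|\EE[a_{ik}a_{jl}]|\le2p_{k-i}\le Cn^{-1/4}$, and likewise if $l-j>\sqrt n$. These terms contribute at most $Cn^{7/4}G_n^2$. In the remaining terms, $a_{ik}$ and $a_{jl}$ are independent and centered unless $|i-j|\le\sqrt n$. They contribute at most $Cn^{3/2}G_n^2$.
\end{proof}

\subsection{Proof of Propositions \ref{P:tight} and \ref{P:fdd}}\label{S:proof}

In this section $n\in\DD$, and the dependence on $n$ is often left implicit.

\subsubsection{Negligible sequences}

For $r\ge1$ let $\psi_r(x):=\min(|x|,|x|^r)$. It is non-increasing in $r$, and for $\lambda\ge0$,
\begin{equation}\label{e:psi}
\psi_r(\lambda x)\le\max(\lambda,\lambda^r)\psi_r(x),\quad
\psi_r(x+y)\le2^r(\psi_r(x)+\psi_r(y)),\quad
\psi_{2r}(|x|^{1/2})\le\psi_r(x).
\end{equation}
The convex function $x\mapsto\int_0^{|x|}\min(1,v^{r-1})\,dv$ lies between $\psi_r/r$ and $\psi_r$. Hence Jensen's inequality holds for $\psi_r$ up to a factor $r$.

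We say that $(Z_n)_{n\in\DD}$ is \emph{negligible} if $\sum_{n\in\DD}\EE[\psi_r(Z_n)]<\infty$ for some $r$. This is the case if $\EE|Z_n|$ or $\EE|Z_n|^2$ is summable. By \eqref{e:psi}, negligibility is preserved by domination, by linear combinations and by $Z\mapsto|Z|^{1/2}$.

We say that $Z_n$ \emph{vanishes} if $\EE[\,|Z_n|\,|q]\to0$ a.s. A negligible sequence tends to $0$ a.s. It also vanishes, because $\EE[\psi_r(Z_n)|q]\to0$ a.s.\ and $|x|\le\eta+\eta^{1-r}\psi_r(x)$ for $0<\eta\le1$.

Let $(d_k)$ be martingale differences for a filtration $(\mathcal G_k)$, with \emph{bracket} $\Lambda:=\sum_k\EE[d_k^2|\mathcal G_{k-1}]$. Burkholder \cite[Theorem 21.1]{Bu} proved that
\begin{equation}\label{e:burk}
\EE\,\Phi\Big(\max_k\Big|\sum_{j\le k}d_j\Big|\Big)\le C_\Phi\,\EE\,\Phi(\Lambda^{1/2})+C_\Phi\sum_k\EE\,\Phi(|d_k|)
\end{equation}
for every continuous non-decreasing $\Phi$ with $\Phi(0)=0$ and $\Phi(2x)\le C\Phi(x)$. Taking $\Phi=\psi_{2r}$ with $r$ large gives the following criterion.

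\smallskip
\noindent\textbf{(B)} \emph{If a sequence of martingales, indexed by $n\in\DD$, has negligible brackets and satisfies $\sum_{n\in\DD}\sum_k\EE[\psi_4(d_k)]<\infty$, then its final values $\sum_kd_k$ are negligible.}
\smallskip

Write $\psi_4(x)=x^2h(|x|)$, where $h(x):=\min(x^2,1/x)\le1$. If $u_n>0$ and $\inf_{n\in\DD}u_{2n}/u_n>1$, then summing two geometric series gives
\begin{equation}\label{e:geom}
\sup_{x\ge0}\sum_{n\in\DD}h(x/u_n)<\infty,\qquad\text{that is,}\qquad\sum_{n\in\DD}u_n^2\,\psi_4(x/u_n)\le Cx^2 .
\end{equation}
Let $\zeta_i:=1+|q_i|$ and
\[
\varepsilon_n:=(\log n)^{-2}+n\,\EE[\psi_4(\zeta_1/\sqrt n)]+s_n^2\,\EE[\psi_4(\zeta_1\zeta_2/s_n)].
\]
By \eqref{e:geom} and (A2), $\sum_{n\in\DD}\varepsilon_n<\infty$.

\subsubsection{Truncation}

Let $\mu_n$ and $\kappa_n^2$ be the mean and variance of $q_1\one_{\{|q_1|\le\sqrt n\}}$, so that $\kappa_n\to1$. The variables
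\[
\xi_i:=\kappa_n^{-1}\big(q_i\one_{\{|q_i|\le\sqrt n\}}-\mu_n\big)
\]
have mean $0$ and variance $1$, and $|\xi_i|\le\min(2\zeta_i,4\sqrt n)$. Hence $\EE[\xi_1^4]\le Cn\varepsilon_n$, and for real numbers $c_{ij}$,
\begin{equation}\label{e:var}
\operatorname{Var}\Big(\sum_{i,j}c_{ij}\xi_i\xi_j\Big)\le Cn\varepsilon_n\sum_ic_{ii}^2+2\sum_{i\ne j}c_{ij}^2 .
\end{equation}
Let $\mathcal F_k:=\sigma(S,q_1,\dots,q_k)$, so that the whole walk is $\mathcal F_0$-measurable. For $k\le n$ put
\[
b_k:=\frac1{s_n}\sum_{i<k}a_{ik}\xi_i,\quad \Delta_k:=b_k\xi_k,\quad X_k:=\sum_{j\le k}\Delta_j,\quad Q_k:=\sum_{j\le k}b_j^2,\quad V_k:=\frac{T_k}{s_n^2}.
\]
Then $X$ is an $(\mathcal F_k)$-martingale with bracket $Q$.

\begin{lem}\label{L:trunc}
The sequence $\max_{k\le n}|\bar K_k/s_n-\kappa_n^2X_k|$ is negligible. Moreover,
\begin{equation}\label{e:jumps}
\sum_k\EE[\psi_4(\Delta_k)]\le C\varepsilon_n .
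\end{equation}
\end{lem}

\begin{proof}
Let $\xi_i^>:=q_i-\kappa_n\xi_i$. Then $\EE|\xi_i^>|\le2\EE[|q_1|;|q_1|>\sqrt n]\le2\varepsilon_n/\sqrt n$, and $q_iq_j-\kappa_n^2\xi_i\xi_j=q_i\xi_j^>+\kappa_n\xi_i^>\xi_j$. Therefore
\[
\max_k|\bar K_k-\kappa_n^2s_nX_k|\le\sum_j|\xi_j^>|\,\Big|\sum_{i<j}a_{ij}q_i\Big|+\sum_i|\xi_i^>|\max_k\Big|\sum_{i<j\le k}a_{ij}\xi_j\Big| .
\]
In each term the two factors are independent. By Doob's inequality and Lemma~\ref{L:rw}(ii), the second factor has mean at most $C\sqrt{G_n}$. So the right-hand side has mean at most $C\varepsilon_ns_n$.

Next apply \eqref{e:burk}, given $(S,\xi_k)$, to the sum over $i$ that defines $\Delta_k$. Since $|a_{ik}|\le1$,
\[
\EE[\psi_4(\Delta_k)]\le C\,\EE\big[\psi_4(\zeta_kR_k^{1/2}/s_n)\big]+C\,\EE[R_k]\,\EE[\psi_4(\zeta_1\zeta_2/s_n)].
\]
The second term is at most $C\varepsilon_n/n$. So is the first, by \eqref{e:psi} with $\lambda=(nR_k)^{1/2}/s_n$, which is bounded in $L^4$ and independent of $\zeta_k$.
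\end{proof}

\subsubsection{Decomposition into blocks}

For a set of indices $B$, write $Q(B):=\sum_{k\in B}b_k^2$ and $V(B):=\sum_{k\in B}(V_k-V_{k-1})$. Let $M:=\lceil\varepsilon_n^{-1/4}\rceil$, so that $M\le C(\log n)^{1/2}$. Fix a partition $\mathcal B$ of $\{1,\dots,n\}$ into $M$ intervals, called \emph{blocks}, of length at most $2n/M$. Put
\[
\omega_B:=\max_{k\in B}|X_k-X_{\min B-1}|,\qquad \delta_n:=1\wedge\max_{B\in\mathcal B}\big(\omega_B+Q(B)\big).
\]

\begin{lem}\label{L:blocks}
\begin{enumerate}
\item[(i)] For deterministic sets $B=B_n$, we have $\|V(B)\|_r\le C_r|B|/n$, and $Q(B)-V(B)$ is negligible.
\item[(ii)] The sequences $\delta_n$ and $\max_{B\in\mathcal B}Q(B)$ are negligible.
\item[(iii)] If $\rho_n$ is uniformly bounded and tends to $0$ a.s., then $\rho_nQ_n$ vanishes.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The moment bound follows from $V(B)\le s_n^{-2}\sum_{k\in B}R_k$. We have $\EE[Q(B)|S]=V(B)$. By \eqref{e:var} and Lemma~\ref{L:rw}, any deterministic family of disjoint sets $B$ satisfies
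\begin{equation}\label{e:QV}
\sum_B\EE\big[(Q(B)-V(B))^2\big]\le\frac{C}{s_n^4}\,\EE\Big[n\varepsilon_n\sum_iR_i^2+\sum_{i,j}\Big(\sum_k|a_{ik}a_{jk}|\Big)^2\Big]\le C\varepsilon_n .
\end{equation}

(ii) Since $\psi_5(Q(B))\le CV(B)^5+C(Q(B)-V(B))^2$, we get
\[
\sum_{B\in\mathcal B}\EE[\psi_5(Q(B))]\le CM^{-4}+C\varepsilon_n\le C\varepsilon_n .
\]
Apply \eqref{e:burk} on each block and use \eqref{e:psi} and \eqref{e:jumps}. This gives $\sum_{B\in\mathcal B}\EE[\psi_{10}(\omega_B)]\le C\varepsilon_n$.

(iii) The variable $V_n$ is independent of $q$ and bounded in $L^2$, so
\[
\EE[\,|\rho_n|Q_n\,|q]\le C\,\EE[\,|Q_n-V_n|\,|q]+C\,\EE[\rho_n^2|q]^{1/2}.
\]
Both terms tend to $0$ a.s., by (i) and dominated convergence.
\end{proof}

\subsubsection{Analysis of the quenched expectations}

The next proposition is the core of the argument.

\begin{prop}\label{P:key}
For each $n$, let $(H_k)_{k\le n}$ be real, $(\mathcal F_k)$-predictable, bounded by $1$ in absolute value and constant on each block. Then $\EE[\sum_kH_k\Delta_k\,|\,q]$ is negligible.
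\end{prop}

\begin{proof}
The variable $\bar b_k:=\EE[H_kb_k|q]$ is obtained by integrating out $S$, so it depends only on $q_1,\dots,q_{k-1}$. Thus
\[
\EE\Big[\sum_kH_k\Delta_k\,\Big|\,q\Big]=\sum_k\bar b_k\xi_k
\]
is the final value of a martingale in the filtration of the charges, with bracket $\Lambda_n:=\sum_k\bar b_k^2$. Since $|\bar b_k\xi_k|\le\EE[\,|\Delta_k|\,|q]$, Jensen's inequality and \eqref{e:jumps} give $\sum_k\EE[\psi_4(\bar b_k\xi_k)]\le C\varepsilon_n$. By (B), it remains to show that $\Lambda_n$ is negligible.

We have $\bar b_k^2=\EE[H_kH_k'b_kb_k'|q]$, and $H_kH'_k$ is constant on blocks. Hence
\begin{equation}\label{e:Lambda}
\Lambda_n\le\sum_{B\in\mathcal B}\EE\Big[\,\Big|\sum_{k\in B}b_kb_k'\Big|\ \Big|\,q\Big].
\end{equation}
Split $\xi_i^2/n=y_i+z_i$, where $y_i:=(\xi_i^2/n)\one_{\{\xi_i^2/n\le M^{-2}\}}$. Note that
\begin{equation}\label{e:yz}
\sum_i\EE[y_i^2+z_i^2]=\EE[\xi_1^4]/n\le C\varepsilon_n,\qquad M^4\varepsilon_n\le C.
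\end{equation}
Let $U_i^B:=ns_n^{-2}\sum_{k\in B}a_{ik}a'_{ik}$. Then $\sum_B|U_i^B|\le nR_i/s_n^2$, which is bounded in $L^2$. We have
\[
\sum_{k\in B}b_kb_k'=O_B+\sum_iz_iU_i^B+\sum_iy_iU_i^B,\qquad O_B:=s_n^{-2}\sum_{i\ne j}\xi_i\xi_j\sum_{k\in B}a_{ik}a'_{jk}.
\]
We show that each of the three terms makes a negligible contribution to \eqref{e:Lambda}.

\smallskip
\textbf{Term 1:} By \eqref{e:var} and Lemma~\ref{L:rw}(iii), $\sum_B\EE[O_B^2]\le Cn^{-1/2}$. So $\sum_B\EE|O_B|\le CM^{1/2}n^{-1/4}$, which is summable along $\DD$.

\smallskip
\textbf{Term 2:} The contribution is at most $C\sum_iz_i$. Since $z_i\le M^2z_i^2$, independence and \eqref{e:yz} give
\[
\EE\Big[\Big(\sum_iz_i\Big)^2\Big]\le\Big(M^2\sum_i\EE[z_i^2]\Big)^2+\sum_i\EE[z_i^2]\le C\varepsilon_n .
\]

\textbf{Term 3:} Since $S$ and $S'$ are independent,
\[
\EE[U_i^BU_j^B]=\frac{n^2}{s_n^4}\sum_{k,l\in B}\big(\EE[a_{ik}a_{jl}]\big)^2\le\frac{n^2}{s_n^4}\sum_{k,l}\big(\EE[a_{ik}a_{jl}]\big)^2=:\gamma_{ij}.
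\]
By the Cauchy--Schwarz inequality, the square of the contribution is at most
\[
CM^2\sum_iy_i^2+M^2\sum_{i\ne j}\gamma_{ij}y_iy_j .
\]
As $\EE[y_i]\le1/n$, Lemma~\ref{L:rw}(iv) bounds the mean of the second term by $CM^2n^{-1/4}$, which is summable. For the first, $M^4y_i^4\le y_i^2$ and \eqref{e:yz} give
\[
\EE\Big[\Big(M^2\sum_iy_i^2\Big)^2\Big]\le\Big(M^2\sum_i\EE[y_i^2]\Big)^2+\sum_i\EE[y_i^2]\le C\varepsilon_n .\qedhere
\]
\end{proof}

We deduce an approximate It\^o formula under the quenched law. Let $\mathcal L:=\partial_v+\frac12\partial_x^2$.

\begin{prop}\label{P:ito}
Let $f(x,v)$ be a smooth complex function on $\RR\times[0,\infty)$, bounded together with its derivatives of order at most three, and let $\lambda<\infty$. For each $n$, let $\sigma\in\{0,\dots,n\}$ be deterministic and let $\tau$ be an $(\mathcal F_k)$-stopping time with $\sigma\le\tau\le n$. Let $Y$ be complex and $\mathcal F_\sigma$-measurable, with $|Y|\le\one_{\{V_n\le\lambda\}}$. Put $\Xi_k:=(X_k-X_\sigma,Q_k-Q_\sigma)$. Then, almost surely,
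\[
\EE\Big[Y\Big(f(\Xi_\tau)-f(0,0)-\sum_{\sigma<k\le\tau}\mathcal Lf(\Xi_{k-1})\,b_k^2\Big)\,\Big|\,q\Big]\longrightarrow0 .
\]
\end{prop}

\begin{proof}
Let $e_k:=\Delta_k^2\one_{\{|\Delta_k|\le1\}}$ and $\bar e_k:=\EE[e_k|\mathcal F_{k-1}]$. Introduce the bounded predictable processes
\[
H_k:=Y\,\partial_xf(\Xi_{k-1})\one_{\{\sigma<k\le\tau\}},\qquad J_k:=\tfrac12Y\,\partial_x^2f(\Xi_{k-1})\one_{\{\sigma<k\le\tau\}}.
\]
Expand $f(\Xi_k)-f(\Xi_{k-1})$ by Taylor's formula, first in $x$ and then in $v$. The variable inside the conditional expectation becomes
\begin{equation}\label{e:taylor}
\sum_kH_k\Delta_k+\sum_kJ_k(e_k-\bar e_k)+\sum_kJ_k(\bar e_k-b_k^2)+\mathcal E_n,
\end{equation}
where $|\mathcal E_n|\le C\sum_k\big\{\psi_3(\Delta_k)+b_k^2\min(1,|\Delta_k|+b_k^2)\big\}$. We first check that the last three terms vanish.

The second term has second moment at most $C\sum_k\EE[e_k^2]\le C\varepsilon_n$, by \eqref{e:jumps}. So it is negligible, and the same is true of $\sum_k(e_k-\bar e_k)$.

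For the third term, let $g(x):=4\EE[\zeta_1^2;\,2x\zeta_1>1]$. This function is bounded and non-decreasing, and it tends to $0$ as $x\downarrow0$. We have $0\le b_k^2-\bar e_k\le b_k^2\,g(\max_j|b_j|)$, and $\max_jb_j^2\le\max_BQ(B)\to0$ a.s. So Lemma~\ref{L:blocks}(iii) applies.

For the fourth term, $|\Delta_k|\le2\omega_B$ when $k\in B$, so $\psi_3(\Delta_k)\le\psi_4(\Delta_k)+2\delta_ne_k$. Hence
\[
|\mathcal E_n|\le C\sum_k\psi_4(\Delta_k)+C\Big|\sum_k(e_k-\bar e_k)\Big|+C\delta_nQ_n,
\]
and this vanishes by \eqref{e:jumps} and Lemma~\ref{L:blocks}.

It remains to treat the first term of \eqref{e:taylor}. Put $\widetilde H_k:=H_{\min B}$ for $k\in B\in\mathcal B$. Proposition~\ref{P:key}, applied to real and imaginary parts, gives $\EE[\sum_k\widetilde H_k\Delta_k|q]\to0$ a.s. The indicator $\one_{\{\sigma<k\le\tau\}}$ is constant on all but at most two blocks. On a block where it is constant, $|H_k-\widetilde H_k|\le C\delta_n$. So the martingale $\sum_k(H_k-\widetilde H_k)\Delta_k$ has bracket at most
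\[
C\one_{\{V_n\le\lambda\}}\Big(\delta_n^2Q_n+\max_BQ(B)\Big)\le C\Big(\lambda\delta_n+|Q_n-V_n|+\max_BQ(B)\Big).
\]
This is negligible by Lemma~\ref{L:blocks}. By \eqref{e:jumps} and (B), so is the martingale.
\end{proof}

\subsubsection{Conclusion}

By Lemma~\ref{L:trunc} and since $\kappa_n\to1$, it suffices to prove both propositions with $X_k$ in place of $\bar K_k/s_n$.

\begin{proof}[Proof of Proposition \ref{P:tight}]
Fix $\eta>0$ and $m\in\NN$. Put $k_l:=\fl{nl/m}$, $v_0:=m^{-1/3}$ and $\theta:=\eta/v_0$. Let $E_n\in\mathcal F_0$ be the event that $V_{k_l}-V_{k_{l-1}}\le v_0$ for all $l\le m$. On $E_n$ we have $V_n\le mv_0$. By Lemma~\ref{L:blocks}(i) with $r=2$, $\PP(E_n^c)\le Cm^{-1/3}$ for $n\ge m$, with $C$ independent of $m$.

Fix $l\le m$ and let $\sigma:=k_{l-1}$ and $\tau:=k_l\wedge\inf\{k>\sigma:|X_k-X_\sigma|\ge\eta\}$. Choose a smooth even function $g$, non-decreasing on $[0,\infty)$ and eventually constant, with $g(x)=\cosh(\theta x)$ on $[-\eta,\eta]$. The function $f(x,v):=g(x)e^{-\theta^2v/2}$ satisfies $\mathcal Lf(\Xi_{k-1})=0$ for $\sigma<k\le\tau$. Proposition~\ref{P:ito} with $Y=\one_{E_n}$ gives
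\[
\limsup_n\EE\big[\one_{E_n}\,g(X_\tau-X_\sigma)\,e^{-\theta^2(Q_{k_l}-Q_\sigma)/2}\,\big|\,q\big]\le1\quad\text{a.s.}
\]
By Lemma~\ref{L:blocks}(i), we may replace $Q$ by $V$ here. Therefore
\[
\limsup_n\PP\big(E_n,\,|X_\tau-X_\sigma|\ge\eta\,\big|\,q\big)\le\frac{e^{\theta^2v_0/2}}{\cosh(\theta\eta)}\le2e^{-\eta^2/(2v_0)}.
\]
Summing over $l$, we obtain a.s., for all $m$ and all rational $\eta>0$,
\[
\limsup_n\PP\Big(\max_{l\le m}\max_{k_{l-1}<k\le k_l}|X_k-X_{k_{l-1}}|\ge\eta\,\Big|\,q\Big)\le Cm^{-1/3}+2m\,e^{-\eta^2m^{1/3}/2}.
\]
The right-hand side tends to $0$ as $m\to\infty$, which proves tightness. The same bound holds for $\widehat K_k/s_n$, by conditioning on $S$ and using $\PP(\sup_{v\le v_0}|W(v)|\ge\eta)\le2e^{-\eta^2/(2v_0)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:fdd}]
Fix $l\le m$, and write $\sigma:=k_{l-1}$, $\tau:=k_l$ and $\theta:=\theta_l$. We claim that, for any $\mathcal F_\sigma$-measurable variables $Z_n$ with $|Z_n|\le1$,
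\begin{equation}\label{e:step}
\EE\big[Z_n\big(e^{\ii\theta(X_\tau-X_\sigma)}-e^{-\theta^2(V_\tau-V_\sigma)/2}\big)\,\big|\,q\big]\longrightarrow0\quad\text{a.s.}
\end{equation}
Fix $\lambda\in\NN$ and a smooth compactly supported $\chi$ with $\chi(v)=e^{\theta^2v/2}$ on $[0,\lambda+1]$. Apply Proposition~\ref{P:ito} with
\[
f(x,v)=e^{\ii\theta x}\chi(v),\qquad Y=Z_n\one_{\{V_n\le\lambda\}}e^{-\theta^2(V_\tau-V_\sigma)/2}.
\]
Since $\mathcal Lf=0$ for $v\le\lambda+1$, the term involving $\mathcal Lf$ is bounded by
\[
CQ_n\one_{\{Q_n>\lambda+1,\ V_n\le\lambda\}}\le C(\lambda+1)|Q_n-V_n|,
\]
which vanishes. So does $\chi(Q_\tau-Q_\sigma)-\chi(V_\tau-V_\sigma)$. This proves \eqref{e:step} with $Z_n\one_{\{V_n\le\lambda\}}$ in place of $Z_n$. The claim follows because $\PP(V_n>\lambda|q)\le1/\lambda$.

Now use \eqref{e:step} to replace the factors $e^{\ii\theta_l(X_{k_l}-X_{k_{l-1}})}$ one at a time, for $l=m,m-1,\dots,1$. This is allowed because the factors already replaced are $\mathcal F_0$-measurable. The final product is independent of $q$.
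\end{proof}

\subsection{Proof of Theorem \ref{T:center}}\label{S:center}

Let $L=L_n:=\log\log n$. Both parts follow the pattern of de Acosta's proof \cite{dA} of the law of the iterated logarithm.

\subsubsection{Sufficiency}

Assume \eqref{e:crit}. By Lemma~\ref{L:rw}(i) we may take $n\in\DD$. Put $\beta_k:=s_n^{-1}\sum_{i<k}p_{k-i}\xi_i$ and $d_k:=\beta_k\xi_k$. The first part of the proof of Lemma~\ref{L:trunc} applies with $p_{j-i}$ in place of $a_{ij}$. So it suffices to show that $\max_k|\sum_{j\le k}d_j|\to0$ a.s.

We start with the bracket. The mean of $L\sum_k\beta_k^2$ is at most $CL\Gamma_n/G_n$, which tends to $0$. The coefficients $c_{ij}:=\sum_{i\vee j<k\le n}p_{k-i}p_{k-j}$ satisfy $c_{ij}\le\Gamma_n$ and $\sum_jc_{ij}\le G_n^2$. By \eqref{e:var}, the variance of $L\sum_k\beta_k^2$ is at most $CL^2s_n^{-4}(n^2\varepsilon_n\Gamma_n^2+nG_n^3)\le C\varepsilon_n$. Hence
\begin{equation}\label{e:brack}
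L\sum_k\beta_k^2\longrightarrow0\quad\text{a.s.}
\end{equation}

Next we show that
\begin{equation}\label{e:big}
\sum_{n\in\DD}L^{-1}\sum_k\EE[\psi_4(Ld_k)]<\infty .
\end{equation}
Let $u_n:=s_n/L$ and $w_n:=L/G_n$, so that $w_n\le C/\Gamma_n$. Applying \eqref{e:burk} given $\xi_k$, we bound the $n$-th term of \eqref{e:big} by
\[
C\,\frac nL\,\EE\big[\psi_4(\zeta_1\sqrt{L/n})\big]+C\,\EE\Big[(\zeta_1\zeta_2)^2\,w_n\sum_jp_j^2\,h(p_j\zeta_1\zeta_2/u_n)\Big].
\]
The first part is summable by \eqref{e:geom}. For the second, it suffices to bound
\[
\sum_{n\in\DD}\sum_{j=1}^nw_n\,p_j^2\,h(p_jz/u_n)
\]
uniformly in $z\ge1$. We split the pairs $(n,j)$ into three classes.
\begin{itemize}
\item $p_j\le(\log n)^{-2}$. For each $n$ these terms add up to at most $L(\log n)^{-2}$, which is summable.
\item $p_j>(\log n)^{-2}$ and $n\notin[z,z^4]$. Since $c\sqrt n/L\le u_n\le Cn^{3/4}$, we have $h(p_jz/u_n)\le Cn^{-1/5}$. This is enough, because $w_n\Gamma_n\le C$.
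\item $p_j>(\log n)^{-2}$ and $n\in[z,z^4]$. Then $j\le C(\log n)^4\le Cz$ and $w_n\le C/\Gamma_{\fl z}$. Summing first over $n$ with \eqref{e:geom}, we get at most $C\Gamma_{\fl{Cz}}/\Gamma_{\fl z}$. This is bounded, because $p_j^2\le C/j$ and $\Gamma_{\fl z}\ge1$.
\end{itemize}
This proves \eqref{e:big}.

Fix $x>0$ and $\eta\in(0,1)$. Let $\tilde d_k$ be $d_k\one_{\{|d_k|\le\eta/L\}}$ minus its conditional mean given $\mathcal F_{k-1}$. Then $\EE|d_k-\tilde d_k|\le2\eta^{-3}L^{-1}\EE[\psi_4(Ld_k)]$, so $\sum_k|d_k-\tilde d_k|\to0$ a.s.\ by \eqref{e:big}. Freedman's inequality \cite{Fr} states that martingale differences bounded by $b$, with bracket $\Lambda$, satisfy
\[
\PP\Big(\max_k\Big|\sum_{j\le k}\tilde d_j\Big|\ge x,\ \Lambda\le v\Big)\le2\exp\Big(-\frac{x^2}{2(v+bx)}\Big).
\]
Take $b=2\eta/L$ and $v=\eta/L$. If $\eta$ is small enough, the bound is at most $2(\log n)^{-2}$. By \eqref{e:brack}, a.s.\ $\Lambda\le\sum_k\beta_k^2\le v$ for large $n$. The Borel--Cantelli lemma completes this part.

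\subsubsection{Necessity}

We first show that there is $c_0\in(0,1)$ such that, for all large $l$,
\begin{equation}\label{e:PZ}
\PP(m_l\ge c_0\|m_l\|_2)\ge c_0 .
\end{equation}
For $I\subset\{1,\dots,l\}$, let $m^\times$ be the part of the sum $m_l$ in which exactly one of $i,j$ belongs to $I$. Averaging over $I$ shows that some $I$ has $\|m^\times\|_2^2\ge\|m_l\|_2^2/2$. Since
\[
m^\times=m_l-\EE[m_l|(q_i)_{i\in I}]-\EE[m_l|(q_i)_{i\notin I}],
\]
we have $\|m^\times\|_1\le3\|m_l\|_1$. The Marcinkiewicz--Zygmund and Minkowski inequalities give $\EE|\sum_ix_iq_i|\ge c(\sum_ix_i^2)^{1/2}$ for all real $x_i$. Apply this to the charges outside $I$, then use Minkowski's inequality, then apply it to the charges in $I$. The result is $\|m^\times\|_1\ge c\|m^\times\|_2$. So $\EE[m_l^+]=\|m_l\|_1/2\ge c\|m_l\|_2$, and the Paley--Zygmund inequality yields \eqref{e:PZ}.

Suppose now that $G_N\le C\Gamma_NL_N$ along a sequence of integers $N\to\infty$. Along it, $G_N\le C(\log N)^2$, and so $\Gamma_N-\Gamma_{\fl{\sqrt N}}\le CN^{-1/4}G_N\to0$. Hence, for $l\ge2\sqrt N$,
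\[
\|m_l\|_2^2\ge\tfrac l2\big(\Gamma_{\fl{\sqrt N}}-1\big)\ge c\,l\,\Gamma_N .
\]
Let $t:=\fl{L_N/(2\log(1/c_0))}$. For each of the at least $c\log N$ values $n\in\DD\cap[N^{3/4},N/2]$, put $l:=\fl{n/t}$ and write
\[
m_{n+tl}-m_n=\sum_{r=1}^tD_{n,r}+\rho_n .
\]
Here $D_{n,r}$ collects the pairs $i<j$ that lie in $(n+(r-1)l,n+rl]$. The variables $D_{n,r}$ are independent as $n$ and $r$ vary, and $D_{n,r}$ has the law of $m_l$.

Each pair in $\rho_n$ straddles one of $t$ fixed points. So $\EE[\rho_n^2]\le t\sum_{j\le N}jp_j^2\le Ct\sqrt NG_N$. By Chebyshev's inequality, with probability tending to one, $|\rho_n|\le\sqrt n$ for all these $n$. By \eqref{e:PZ}, the event
\[
\sum_{r=1}^tD_{n,r}\ge c\sqrt{nL_N\Gamma_N}
\]
has probability at least $c_0^t\ge(\log N)^{-1/2}$. By independence, it occurs for some $n$ with probability tending to one. Since $s_{2n}^2\le2nG_N\le CnL_N\Gamma_N$, we conclude that, with probability tending to one, $|m_k|\ge cs_k$ for some $k\ge N^{3/4}$. Therefore $\limsup_k|m_k|/s_k\ge c$ a.s. \qed

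\section{Case of dimension one}\label{S:one}

\subsection{Assumptions and results}

We make the following assumption on the walk.

\smallskip
\noindent\textbf{(A3)} $d=1$, the support of $S_1$ generates the group $\ZZ$, and $S_n/c_n$ converges in law to $U_1$ for some $c_n>0$, where $U$ is a non-degenerate strictly stable L\'evy process of index $\alpha\in(1,2]$.
\smallskip

\noindent Let $\ell_t(x)$ be the jointly continuous local time of $U$, and put $\mathcal I_t:=\int_\RR\ell_t(x)^2dx$.

\begin{theorem}\label{T:one}
Assume (A2) and (A3). For $\PP$-a.e.\ $q$, under $\PP(\cdot\,|q)$,
\[
\Big(\frac{\sqrt{c_n}}{n}\,K_{\fl{nt}}\Big)_{t\ge0}\ \Longrightarrow\ \big(2^{-1/2}\,W(\mathcal I_t)\big)_{t\ge0}
\]
in the Skorohod topology, where $W$ is a standard Brownian motion independent of $U$.
\end{theorem}

For the simple random walk, the normalization is $n^{3/4}$ and the limit is the annealed one found in \cite{HK}.

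\smallskip
\noindent\textbf{Remark:} Theorem~2.1 of \cite{GS} asserts that, for the simple random walk and charges with six moments, the quenched laws of $K_n/(n^{3/2}\log\log n)^{1/2}$ have many limit points. By Theorem~\ref{T:one}, they converge to the point mass at $0$.

The proof in \cite{GS} uses the coupling $K_n=2^{-1/2}W(\mathcal I_n)+o(n^{3/4})$ of \cite{HK}, in which $U$ is a Brownian motion, together with the claim that $(q,W)$ is independent of $(S,U)$. But \cite{HK} only provides the independence of $W$ and $U$, and $W$ is constructed there from both $q$ and $S$.

One can see directly that no coupling has the stronger property. If one did, take a copy $(S',U')$ of $(S,U)$ independent of everything else. Then $n^{-3/4}(K_n,K_n')$ would converge in law to $2^{-1/2}(W(\mathcal I_1),W(\mathcal I_1'))$. The second moments of both coordinates converge to those of the limit, by \eqref{e:EI} below, so their squares are uniformly integrable. This would give
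\[
n^{-3/2}\,\EE[K_nK_n']\longrightarrow\tfrac12\,\EE[\mathcal I_1\wedge\mathcal I_1']>0,
\]
whereas $\EE[K_nK_n']=\EE[m_n^2]\le n\Gamma_n\le Cn\log n$. Theorem~2.2 of \cite{GS}, which concerns $W(\mathcal I_t)$ given $W$, is not affected.

\subsection{Proof of Theorem \ref{T:one}}

Let $I_n:=\sum_{i,j\le n}\one_{\{S_i=S_j\}}$. The convergence of $I$ is classical (compare Kesten and Spitzer \cite{KS}). We include a short proof of the form we need.

Let $\phi$ be the density of $U_1$, so that $\phi(0)>0$, and let $\nu$ be the maximal span of $S_1$. By Gnedenko's local limit theorem, $c_kp_k\to\nu\phi(0)$ along multiples of $\nu$, while $p_k=0$ for other $k$. The sequence $c_k$ is regularly varying with index $1/\alpha<1$. Hence (A1) holds, and $G_n$ grows like a positive power of $n$, so \eqref{e:crit} holds too. By Karamata's theorem,
\begin{equation}\label{e:EI}
\frac{c_n}{n^2}\,\EE[I_{\fl{nt}}]\longrightarrow\phi(0)\int_0^t\!\!\int_0^t|r-s|^{-1/\alpha}\,dr\,ds=\EE[\mathcal I_t].
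\end{equation}
The last equality follows by Fourier inversion from the second of the Plancherel identities
\[
\frac{c_n}{n^2}I_{\fl{nt}}=\frac1{2\pi}\int_{-\pi c_n}^{\pi c_n}\Big|\frac1n\sum_{j\le nt}e^{\ii wS_j/c_n}\Big|^2dw,\qquad
\mathcal I_t=\frac1{2\pi}\int_\RR\Big|\int_0^te^{\ii wU_s}ds\Big|^2dw .
\]
By Skorohod's invariance principle, $S_{\fl{n\,\cdot}}/c_n\Rightarrow U$. So the integrals restricted to $|w|\le\lambda$ converge in law, jointly for finitely many $t$. Being bounded, they also have convergent means. The integrals over $|w|>\lambda$ are non-negative, and by \eqref{e:EI} their means tend to $0$ as $n\to\infty$ and then $\lambda\to\infty$. Thus $c_nn^{-2}I_{\fl{n\,\cdot}}\Rightarrow\mathcal I$ in finite-dimensional distributions.

Expanding the squares in $T_n$ gives $\EE|T_n-(I_n-n)/2|\le3n\Gamma_n=o(n^2/c_n)$. Hence $c_nn^{-2}s_n^2\to\EE[\mathcal I_1]/2$, and $c_nn^{-2}T_{\fl{n\,\cdot}}\Rightarrow\mathcal I/2$ in finite-dimensional distributions. This convergence is functional, because $T$ is non-decreasing and $\mathcal I$ is continuous. By Brownian scaling, $\sqrt{c_n}\,n^{-1}\widehat K_{\fl{n\,\cdot}}\Rightarrow2^{-1/2}W(\mathcal I)$. Theorems~\ref{T:main} and \ref{T:center} transfer this to the quenched law of $K$. Since the limit is continuous, the linear interpolation can be removed. \qed

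\section{Case of dimensions two and higher}

\subsection{Assumptions and results}

Here the relevant assumption is the slow variation of the truncated Green function.

\smallskip
\noindent\textbf{(A4)} $G_{2n}/G_n\to1$.

\begin{theorem}\label{T:BM}
Assume (A1), (A2) and (A4). For $\PP$-a.e.\ $q$, under $\PP(\cdot\,|q)$, the process $(\bar K_{\fl{nt}}/s_n)_{t\ge0}$ converges in law to a standard Brownian motion in the Skorohod topology.

Given (A1), assumption (A4) holds if $S$ is transient. It also holds if the support of $S_1$ is not contained in a line through the origin. In the latter case, $\bar K$ can be replaced by $K$ if and only if $G_n/\log\log n\to\infty$.
\end{theorem}

In particular, Theorem~3.1 of \cite{GS} can be strengthened as follows.

\begin{theorem}\label{T:two}
Let $d=2$ and assume (A2). Suppose that $S_1$ is centered, has a finite covariance matrix $\Sigma$, and has a support that generates $\ZZ^2$. For $\PP$-a.e.\ $q$, under $\PP(\cdot\,|q)$, the process $(K_{\fl{nt}}/\sqrt{n\log n})_{t\ge0}$ converges in law, in the Skorohod topology, to a Brownian motion with variance $(2\pi\sqrt{\det\Sigma})^{-1}$.
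\end{theorem}

\noindent\textbf{Remark:} For a transient walk, $s_n^2/n\to\sum_{k\ge1}p_k(1-p_k)$. So Theorem~\ref{T:BM} contains Theorem~4.1 of \cite{GS}. It also removes the summability condition required in the remark after that theorem.

\smallskip
\noindent\textbf{Remark:} The centering can be needed for a recurrent walk. If $d=2$ and $\PP(S_1=x)$ is proportional to $|x|^{-4}$ for $x\ne0$, then $1-\EE[e^{\ii w\cdot S_1}]$ is of order $|w|^2\log(1/|w|)$ near $0$, and $G_n$ is of order $\log\log n$.

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{T:BM}]
Let $g_n:=\sum_{k=1}^np_k(1-p_k)$, so that $s_n^2=\sum_{k<n}g_k$. We have $g_n\ge cG_n$ and $0\le g_{2n}-g_n\le G_{2n}-G_n$. By (A4), $g$ is slowly varying, so $s_n^2\sim ng_n$ is regularly varying with index $1$.

Fix $m\in\NN$ and put $l:=\fl{n/m}$. Let $T_n^*$ be the part of $T_n$ coming from pairs that lie in a common interval $((r-1)l,rl]$, $r\le m$. It is a sum of $m$ independent copies of $T_l$, and $\EE[T_l^2]\le Cs_l^4$ by Lemma~\ref{L:rw}. Therefore
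\[
\EE|T_n-T_n^*|=s_n^2-ms_l^2=o(s_n^2),\qquad \operatorname{Var}(T_n^*)\le Cms_l^4\le Cs_n^4/m,
\]
with $C$ independent of $m$. Letting $n\to\infty$ and then $m\to\infty$ gives $T_n/s_n^2\to1$ in probability. By regular variation and monotonicity, $T_{\fl{nt}}/s_n^2\to t$ in probability, locally uniformly in $t$. Hence $\widehat K^{[n]}\Rightarrow W$, and Theorem~\ref{T:main} gives the first claim.

If $S$ is transient, then $G_n$ converges and (A4) holds. Suppose next that the support of $S_1$ lies in no line through the origin. By (A1), its convex hull contains the origin, so it lies in no affine line. Then $p_k\le C/k$, and both $G_{2n}-G_n$ and $\Gamma_n$ are bounded. This gives (A4) in the recurrent case too, and it reduces \eqref{e:crit} to $G_n/\log\log n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:two}]
Let $\nu$ be the period of the walk. By the local limit theorem, $kp_k\to\nu(2\pi\sqrt{\det\Sigma})^{-1}$ along multiples of $\nu$, and $p_k=0$ for other $k$. Hence $s_n^2/n\sim G_n\sim(2\pi\sqrt{\det\Sigma})^{-1}\log n$, and Theorem~\ref{T:BM} applies with $K$ in place of $\bar K$.
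\end{proof}

\appendix

\section{Necessity of the second moment}\label{S:app}

\begin{proof}[Proof of Theorem \ref{T:nec}]
Under the hypothesis, $(K_n-K_n')/s_n$ is tight under $\PP(\cdot\,|q)$ for a.e.\ $q$. By dominated convergence, it is tight under $\PP$. Write
\[
K_n-K_n'=\sum_{i<j}c_{ij}q_iq_j,\qquad c_{ij}:=a_{ij}-a'_{ij}\in\{-1,0,1\}.
\]
Let $\tilde q$ be an independent copy of $q$, and put $u_i:=(q_i+\tilde q_i)/2$ and $v_i:=(q_i-\tilde q_i)/2$. If $\epsilon_i$ are independent uniform signs, then $(u_i+\epsilon_iv_i)_i$ has the law of $q$. So $K_n-K_n'$ has the law of
\[
D_n:=\sum_{i<j}c_{ij}(u_i+\epsilon_iv_i)(u_j+\epsilon_jv_j).
\]
Fix $\lambda>0$. Given everything but the signs, $D_n$ is a polynomial of degree at most two in the signs. Its conditional second moment is at least
\[
\Theta_n:=\sum_{i<j}c_{ij}^2\,(v_i^2\wedge\lambda)(v_j^2\wedge\lambda).
\]
By Bonami's inequality \cite{Bo}, the fourth moment of such a polynomial is at most $81$ times the square of its second moment. The Paley--Zygmund inequality then shows that $D_n^2\ge\Theta_n/2$ with conditional probability at least $1/324$.

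Suppose that $\EE[q_1^2]=\infty$. Then $\mu_\lambda:=\EE[v_1^2\wedge\lambda]$ is positive and tends to infinity with $\lambda$. We have $\EE[\Theta_n]=2\mu_\lambda^2s_n^2$. In $\Theta_n^2$, separate the terms with four distinct indices from the others. By Lemma~\ref{L:rw},
\[
\EE[\Theta_n^2]\le\mu_\lambda^4\,\EE\Big[\Big(\sum_i(R_i+R_i')\Big)^2\Big]+\lambda^4\sum_i\EE\big[(R_i+R_i')^2\big]\le C\big(\mu_\lambda^4+\lambda^4/n\big)s_n^4 .
\]
A second use of the Paley--Zygmund inequality gives $\liminf_n\PP(\Theta_n\ge\mu_\lambda^2s_n^2)\ge c$, with $c>0$ independent of $\lambda$. Hence
\[
\liminf_{n\to\infty}\PP\big(|K_n-K_n'|\ge\mu_\lambda s_n/\sqrt2\big)\ge c/324\qquad\text{for every }\lambda>0,
\]
which contradicts tightness.
\end{proof}

\end{document}
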